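# Gompf's manifolds $W_{4,k}$ are fibre products over the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Lee proved that rationally blowing down $k$ of the nine standard sections of the elliptic surface $E(4)$ gives a manifold with a complex structure, for $2\le k\le 9$. We give a simpler proof. One equation defines a projective surface, and cutting it along $k$ hypersurfaces exhibits it as the rational blowdown. The proof uses transversality and Ehresmann's theorem in place of bidouble covers, simultaneous resolution and $\mathbb Q$-Gorenstein smoothing.

## 1. Introduction

### The manifolds

Let $F,G$ be cubic forms defining smooth plane curves that meet transversally at $p_1,\dots,p_9$, numbered in any order. Blowing up these points gives the elliptic fibration $\pi=[F:G]\colon E(1)\to\mathbb P^1$. Let $g\colon\mathbb P^1\to\mathbb P^1$ be any holomorphic map of degree four that is unramified over the critical values of $\pi$, and put

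$$E(4)=\{(p,c)\in E(1)\times\mathbb P^1:\ \pi(p)=g(c)\}.$$

The nine exceptional curves pull back to disjoint sections $\sigma_1,\dots,\sigma_9$ of square $-4$.

For $g(z)=z^4$ this is the fourfold fibre sum of $E(1)$ with its nine sections, as in Gompf [2]. Indeed, take a disc $D\subset\mathbb P^1$ containing $0$ and $\infty$ but no critical value of $\pi$. Over the four-holed sphere $g^{-1}(D)$, the fibration and its sections form a product. Over each of the four remaining discs lies a copy of $E(1)\setminus\pi^{-1}(D)$. Taking $g$ to be a $(\mathbb Z/2)^2$-cover gives the model used by Lee [3]. Our proof works for every $g$.

The *rational blowdown* of a $(-4)$-sphere replaces a tubular neighbourhood of the sphere by the complement of a tubular neighbourhood of a smooth conic in $\mathbb P^2$. No gluing map needs to be specified, since every diffeomorphism of the boundary of this complement extends over it [1, Corollary 2.2]. (In §3.1 we also identify our gluing maps directly.) Let $W_{4,k}$ be the rational blowdown of $\sigma_1,\dots,\sigma_k$.

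**Theorem** (Lee [3]). *For $2\le k\le 9$, the oriented manifold $W_{4,k}$ is diffeomorphic to a smooth complex projective surface. In particular, it admits a complex structure.*

### Previous results

Gompf [2] introduced these manifolds and asked which of them are complex. The manifold $W_{4,1}$ is not, since it violates Noether's inequality. For $k=2,3,4,9$ he found complex structures as branched covers of the plane. Răsdeaconu and Şuvaina [6] treated $k=8$, and Lee and Park [4] gave another construction for $k=2$.

To my knowledge, Lee's proof [3] is the only previous one covering all $k$. It has four stages.

1. Use the theory of bidouble covers to build a cover of $\mathbb P^2$ branched along three cubics of the pencil, and show that it has nine singularities of type $\frac14(1,1)$.
2. Move the third cubic off exactly $k$ of the base points.
3. Resolve the remaining $9-k$ singularities simultaneously in the resulting family, and check that this gives a $\mathbb Q$-Gorenstein smoothing.
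4. Apply the theorem that the general fibre of a $\mathbb Q$-Gorenstein smoothing is the rational blowdown (see [6, §2], where it is credited to Manetti).

### What is new

We keep Lee's choice of a third cubic in stage 2 and dispense with stages 1, 3 and 4. In their place we use a single fibre product, equation $(*)$ below. Over $k$ small balls, the equation can be solved explicitly and gives $k$ conic complements. Outside the balls, it is a small perturbation of the equation $\pi(p)=g(c)$ that defines $E(4)$.

Thus the diffeomorphism is read off from the definition of the surgery, with no singularity theory or deformation theory. The same argument applies to pencils of any genus (§3.3).

The novelty is in the proof, and I do not claim that the surfaces are new. For $q=[x_0^2:x_1^2:x_2^2-x_0^2-x_1^2]$, equation $(*)$ gives Lee's bidouble covers; compare also [5, Example 4.5]. The equation is motivated by the familiar view of a normal connected sum as a smoothing of a normal crossing surface [6, §4], but no result of that kind is used.

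## 2. Proof of the theorem

Two maps to $\mathbb P^2$ are *transverse* if, at every pair of points with the same image, the images of their differentials span the tangent space. Their fibre product is then a manifold. For compact domains, transversality is an open condition. We use Ehresmann's theorem in the following form: a proper submersion onto an open disc, whose restriction to the boundary of the total space is also a submersion, is a trivial smooth bundle.

### Step 1. A third cubic

*There is a cubic form $H$ that vanishes at $p_{k+1},\dots,p_9$ and at none of $p_1,\dots,p_k$.*

This is classical, and it is the only place where $k\ge2$ is used. Suppose that a cubic $H$ vanishes at eight of the nine points. On the genus one curve $F=0$, the function $H/G$ has at most one simple pole, so it is constant. Hence $H\in\langle F,G\rangle$.

Given $i\le k$, choose $j\le k$ with $j\ne i$. The cubic forms vanishing at the seven points other than $p_i,p_j$ form a space of dimension at least $10-7=3$. So one of them, $H_i$, lies outside $\langle F,G\rangle$, and therefore $H_i(p_i)\neq0$. Take for $H$ a general linear combination of $H_1,\dots,H_k$.

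### Step 2. The surface

Let $S$ be the blowup of $\mathbb P^2$ at $p_{k+1},\dots,p_9$, with exceptional divisor $E$. Regard $F,G,H$ as sections of $\mathcal O(3)(-E)$ on $S$. Since the two original cubics meet transversally, the only common zeros of $F$ and $G$ on $S$ are $p_1,\dots,p_k$, and $H$ does not vanish there.

Let $C=\{q_2=0\}\subset\mathbb P^2$ be a smooth conic, and identify it with the source of $g$. Every binary quartic is the restriction to $C$ of a quadratic form, so $g=[q_0:q_1]|_C$ for quadratic forms $q_0,q_1$ with no common zero on $C$. For example, for $g(z)=z^4$ one can take $(q_0,q_1,q_2)=(x_0^2,\ x_1^2,\ x_2^2-x_0x_1)$.

For $t\in\mathbb C\setminus\{0\}$ we therefore have two morphisms

$$\varphi_t=[F:G:tH]\colon S\to\mathbb P^2,\qquad q=[q_0:q_1:q_2]\colon\mathbb P^2\to\mathbb P^2 .$$

We show that, for small $t\ne0$, the projective algebraic set

$$X_t=\{(p,x)\in S\times\mathbb P^2:\ \varphi_t(p)=q(x)\}\tag{$*$}$$

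is smooth and diffeomorphic to $W_{4,k}$.

Near each of $p_1,\dots,p_k$, the pair $u=(F/H,G/H)$ is a coordinate system. Fix $\varepsilon>0$ small enough to give disjoint closed coordinate balls $B_i=\{|u|\le\varepsilon\}$ around these points. Let $S^\circ$ be the complement of their interiors. We examine $X_t$ over each $B_i$ and over $S^\circ$.

### Step 3. Over each ball lies a conic complement

On $B_i$ the map $\varphi_t(u)=[u:t]$ is a local biholomorphism, so it is transverse to $q$. Equation $(*)$ says that $q_2(x)\neq0$ and

$$u=t\left(\frac{q_0(x)}{q_2(x)},\frac{q_1(x)}{q_2(x)}\right).$$

Hence the holomorphic projection $(p,x)\mapsto x$ identifies the part of $X_t$ over $B_i$ with

$$\{x\in\mathbb P^2:\ \nu(x)\ge |t|/\varepsilon\},\qquad\text{where }\ \nu=\frac{|q_2|}{\sqrt{|q_0|^2+|q_1|^2}}\in[0,\infty].$$

The function $\nu$ vanishes exactly on $C$. Near $C$ it is the norm, in a Hermitian metric on $\mathcal O(2)$, of the transversally vanishing section $q_2$. So for small $t\neq0$ the omitted set $\{\nu<|t|/\varepsilon\}$ is a tubular neighbourhood of $C$.

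### Step 4. Outside the balls lies the complement of the sections

On $S^\circ$ the sections $F,G$ have no common zero, so $\varphi_t$ is defined there for $t=0$ as well. For every $t\in\mathbb C$, let $X_t^\circ\subset S^\circ\times\mathbb P^2$ be the solution set of $(*)$.

At $t=0$ we have $\varphi_0=[F:G:0]$, and the equation reads

$$x\in C,\qquad \pi(p)=g(x).$$

Thus $X_0^\circ$ is exactly the part of $E(4)$ over $S^\circ$. The preimage of $B_i$ in $E(1)$ is a disc bundle around the $i$-th exceptional curve, with projection $\pi$. Its pullback by $g$ is a tubular neighbourhood of $\sigma_i$. Hence $X_0^\circ$ is $E(4)$ with open tubular neighbourhoods of $\sigma_1,\dots,\sigma_k$ removed.

We claim that $\varphi_0$ and $\varphi_0|_{\partial S^\circ}$ are transverse to $q$. Let $\ell\subset\mathbb P^2$ be the line where the last coordinate vanishes, and let $(p,x)\in X_0^\circ$.

- The image of $dq_x$ is not contained in the tangent line to $\ell$, because $q_2$ vanishes transversally along $C$.
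- One of $d\pi_p$ and $dg_x$ maps onto the tangent line to $\ell$, because $\pi$ and $g$ have no common critical value.
- On $\partial B_i$ the map $\pi(u)=[u]$ is the Hopf fibration, which is already a submersion onto $\ell$.

This proves the claim. By compactness, it remains true for $\varphi_t$ when $t$ lies in a small disc $\Delta$ about $0$. Therefore

$$Y=\{(p,x,t)\in S^\circ\times\mathbb P^2\times\Delta:\ \varphi_t(p)=q(x)\}$$

is a manifold with boundary, and both $Y\to\Delta$ and $\partial Y\to\Delta$ are proper submersions. Ehresmann's theorem gives diffeomorphisms $X_0^\circ\cong X_t^\circ$. By continuity in $t$, they preserve the complex orientations.

### Conclusion

For small $t\ne0$, Steps 3 and 4 show that $\varphi_t$ is transverse to $q$ on all of $S$. So $X_t$ is a smooth projective surface. The same steps show that $X_t$ is obtained from $E(4)$ by replacing tubular neighbourhoods of $\sigma_1,\dots,\sigma_k$ with $k$ conic complements, compatibly with orientations. Hence $X_t\cong W_{4,k}$. $\qquad\blacksquare$

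## 3. Complements

None of the following is needed for the proof above.

### 3.1. The gluing maps

Gompf defines $W_{4,k}$ as a normal connected sum, in which the normal circle bundles of $\sigma_i$ and $C$ are glued by a bundle isomorphism. Our gluing maps can be taken of this form, so with his definition even the extension result from [1] is unnecessary.

Choose a tubular projection $r$ onto $C$ for which the small sublevel sets of $\nu$ are round disc bundles. On $\partial Y$ we have $\nu(x)=|t|/\varepsilon$. After shrinking $\Delta$, we can therefore define

$$\rho\colon\partial Y\to C,\qquad \rho(p,x,t)=r(x).$$

Over $\partial B_i$, the restriction of $\rho$ to the slice $t=0$ is the normal circle bundle of $\sigma_i\cong C$. Its restriction to a slice $t\ne0$ is the normal circle bundle of the conic. In particular, $(\rho,t)\colon\partial Y\to C\times\Delta$ is a submersion.

Ehresmann's diffeomorphism is the flow of a lift of a vector field on $\Delta$. Choose this lift on $\partial Y$ to be tangent to the fibres of $\rho$, and extend it over $Y$ by a partition of unity. The resulting gluing maps take normal circles to normal circles, over the identity of $C$. Since $\mathrm{Diff}(S^1)$ deformation retracts equivariantly onto $O(2)$, they are isotopic to fibrewise isometries, as required.

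### 3.2. The $\mathbb Q$-Gorenstein smoothing

Lee also shows that the surface $W'_{4,k}$, obtained by contracting $\sigma_1,\dots,\sigma_k$, has a $\mathbb Q$-Gorenstein smoothing. This too follows from $(*)$.

Equation $(*)$ defines a smooth threefold over $(S\times\Delta)\setminus\{(p_i,0):i\le k\}$. Near $(p_i,0)$, each solution $x$ has a lift $z\in\mathbb C^3$, unique up to sign, such that

$$(q_0(z),q_1(z),q_2(z))=(u,t).$$

So this part of the threefold is a punctured neighbourhood of the vertex of $\mathbb C^3/\{\pm1\}$. Filling in the $k$ vertices gives a normal threefold $\mathcal X$ with $2K_{\mathcal X}$ Cartier. It is finite over $S\times\Delta$, hence projective over $\Delta$. It is flat over $\Delta$ because $t$ is not a zero divisor.

The fibres for $t\ne0$ are the surfaces $X_t$. Away from the vertices, the central fibre is $E(4)\setminus(\sigma_1\cup\dots\cup\sigma_k)$. Near a vertex it is $\{q_2=0\}/\{\pm1\}$, the normal singularity $\frac14(1,1)$. Sending $\sigma_i$ to the $i$-th vertex gives a continuous map from $E(4)$ onto the central fibre, which is holomorphic by Riemann's extension theorem. So the central fibre is $W'_{4,k}$, and $\mathcal X\to\Delta$ is a $\mathbb Q$-Gorenstein smoothing of it.

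### 3.3. Other pencils

**Proposition.** *Let $L$ be a globally generated line bundle on a smooth projective surface $S$. Let $F,G$ be sections whose zero divisors meet transversally in $k\geq1$ points, and let $\pi=[F:G]$ be the fibration on the blowup of these points. Pull $\pi$ back by a degree four map $\mathbb P^1\to\mathbb P^1$ unramified over its critical values. Then rationally blowing down all $k$ resulting $(-4)$-sections gives a manifold diffeomorphic to a smooth projective surface.*

*Proof.* A general section $H$ of $L$ vanishes at none of the $k$ points. Define $X_t$ by $(*)$. Steps 3 and 4 use no further property of $S,F,G,H$, and apply word for word. $\blacksquare$
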